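\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}

\title{Relaxation Towards the Exact Level Spacing Laws of Quantum Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study parametric diffusion processes whose equilibrium is the exact bulk spacing density $p_\beta$ of random-matrix theory, in place of its Wigner surmise. For every repulsion exponent $\beta>0$ we prove that $-(\log p_\beta)''$ is bounded below by an explicit positive constant. In the generic cases $\beta=1,2,4$ the best constant is $\beta\pi^2/8$. That number is also the optimal logarithmic Sobolev constant of the spacing law, hence the optimal rate of entropy relaxation. For all other $\beta\ge1$ both quantities lie between $\beta\pi^2/32$ and $\beta\pi^2/8$. The general argument replaces the random levels by a deterministic flow of zeros of a polynomial.
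\end{abstract}

\section{Surmised versus exact spacing laws}

A histogram of distances between neighboring levels is the most common test for chaos in a quantum spectrum. It is usually compared with the Wigner surmise, $\mathrm{const}\cdot s^\beta e^{-a_\beta s^2}$, which describes $2\times2$ matrices. Large matrices obey a different law, the Gaudin--Mehta density $p_\beta$, \cite{mehta}. For $\beta=1,2,4$ it involves Painlev\'e transcendents, \cite{jmms,fw0}. For general $\beta$ it is defined through the Sine$_\beta$ point process, \cite{vv1,ks}.

Garbaczewski \cite{garb} gave the surmise a dynamical meaning. Up to scale, it is the equilibrium of the radial Ornstein--Uhlenbeck process with drift $\beta/(2x)-x$, which attracts every initial density. He also stressed that this equilibrium only approximates the true law. It is easy to write down a diffusion that preserves $p_\beta$ itself. The difficulty is to decide whether it retains a uniform restoring force, the counterpart of the term $-x$, and how strong that force is. The bulk of the spectrum has no confining potential, so the force must come entirely from the other levels.

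The closest earlier results concern log-concavity. Baslingker, Krishnapur and Madiman \cite{bkm} proved it for the Tracy--Widom laws. Johnston \cite{johnston} proved it for $p_\beta$, and obtained Gaussian-type tail bounds for gaps of finite matrices. He also reports an anonymous preprint showing that $p_\beta(s)/s^\beta$ is log-concave, that is, $-(\log p_\beta)''\ge\beta/s^2$. This bound vanishes at large spacings.

Large gap asymptotics are known in detail, \cite{vv2,const}, but they do not control a second derivative at finite $s$. Combined with log-concavity and Bobkov's criterion \cite{bobkov}, they give a logarithmic Sobolev inequality without identifying its constant. The optimal inequality for the whole $n$-level Gaussian ensemble, \cite{cl}, yields only a rate of order $1/n$ for one unfolded spacing.

We shall prove that a uniform restoring force exists for every $\beta>0$, and determine its exact strength for the three generic symmetry classes. The relaxation rates then follow by standard arguments.

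\section{Bulk spacing densities: Generalities}

The circular ensemble consists of $n$ angles with joint density proportional to $\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^\beta$. Multiply the distance from a tagged angle to its next neighbor by $n/2\pi$. As $n\to\infty$ this variable converges in law, \cite{vv3,johnston}, and $p_\beta$ is the limiting density, of unit mean. The probability that an interval of length $s$ is empty obeys, \cite{vv2},
\be\label{tail}
E_\beta(s)=\int_s^\infty(t-s)p_\beta(t)\,dt=\exp\Big[-\frac{\beta\pi^2}{16}s^2+O(s)\Big].
\ee
Write $V_\beta=-\log p_\beta$, and let $\kappa_\beta$ be the largest $\kappa$ such that $V_\beta''\ge\kappa$ on $(0,\infty)$. Inequalities for $V_\beta''$ are meant in the sense of distributions. By (\ref{tail}), $\kappa_\beta\le\beta\pi^2/8$. We shall establish two statements.

\medskip\noindent
(A) \emph{Let $\beta>0$, $m=\max(1,4/\beta-3)$ and $c=\pi s/2$. For $c\ge\sqrt8\,m$,}
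\be\label{A}
V_\beta''(s)\ge\frac{\beta\pi^2}{8}\cdot\frac{2c-3m}{2c+3m}\cdot
\max\Big\{\frac45+\frac{3}{5c^2},\ 1-\frac1c\Big\}.
\ee
\emph{Moreover $\kappa_\beta\ge\beta\pi^2/(32m^2)$. In particular $\kappa_\beta\ge\beta\pi^2/32$ for $\beta\ge1$.}

\medskip\noindent
(B) \emph{For $\beta=1,2,4$ one has $\kappa_\beta=\beta\pi^2/8$.}

\medskip
The right side of (\ref{A}) tends to the best possible value $\beta\pi^2/8$ as $s\to\infty$. On the way we shall recover the known bound
\be\label{small}
V_\beta''(s)\ge\beta/s^2,\qquad s>0,
\ee
which takes care of small spacings. Auxiliary symbols are local to each section.

\section{Arbitrary repulsion exponent}

\subsection{An averaged characteristic polynomial and its zeros}

Put $N=n-2$ and $\delta=1/\beta$, with $n$ large. Let the spacing be the arc $(-2\alpha,0)$, called the gap below, so that $s=n\alpha/\pi$. The other $N$ angles lie in $(0,L)$, where $L=2\pi-2\alpha$. Define
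\begin{multline}\label{Psi}
\Psi(x,L)=\sin^\beta\frac L2\int_{(0,L)^N}\prod_{j<k}\Big|\sin\frac{\theta_j-\theta_k}2\Big|^\beta\\
\times\prod_j\sin^{\beta-1}\frac{\theta_j}2\,\sin^\beta\frac{L-\theta_j}2\,\sin\frac{\theta_j-x}2\;d\theta .
\end{multline}
Up to a constant, $\Psi(0,L)=e^{-W(\alpha)}$ is the probability density of $\alpha$.

Averages of this kind are known to obey linear equations of quantum Painlev\'e type, \cite{nagoya,rumanov}. We derive the one we need. For $x$ in the gap the integrand is positive and defines an average $\langle\cdot\rangle$. Set
\[
C_j=\cot\frac{\theta_j-x}2,\quad Q_j=\cot\frac{\theta_j-L}2,\quad X=\cot\frac x2,\quad X_L=\cot\frac{L-x}2 .
\]
Multiply the integrand by $C_j+X$, differentiate in $\theta_j$, integrate and sum over $j$. There are no boundary terms, since $C_j+X$ vanishes at $\theta_j=0$. The addition formula for the cotangent gives
\begin{gather*}
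(C_j-C_k)\cot\frac{\theta_j-\theta_k}2=-C_jC_k-1,\qquad (C_j+X)\cot\frac{\theta_j}2=C_jX-1,\\
C_jQ_j=X_L(Q_j-C_j)-1,
\end{gather*}
and the outcome is
\[
-\frac12\Big\langle\sum_{j\ne k}C_jC_k\Big\rangle+(X-X_L)\Big\langle\sum_j C_j\Big\rangle+(X+X_L)\Big\langle\sum_j Q_j\Big\rangle=\frac{N(N+3)}2 .
\]
With primes denoting $x$-derivatives, the three averages equal $4\Psi''/\Psi+N$, $-2\Psi'/\Psi$ and $\cot(L/2)-2\delta\Psi_L/\Psi$. The function
\[
a=\frac2{X+X_L}=\frac{2\sin(x/2)\sin((L-x)/2)}{\sin(L/2)}
\]
satisfies $2a'=a(X-X_L)$ and $a''=-a-\cot(L/2)$. Therefore, for all $x$ by analyticity,
\be\label{pde}
2\delta\,\Psi_L+(a\Psi)''+\frac{n^2}4\,a\Psi=0 .
\ee

The function $\Psi$ has at most $N$ zeros modulo $2\pi$. After division by a power of $L$, $\Psi(Lz,L)$ is analytic and even in $L$. By Aomoto's formula \cite{aomoto}, its value at $L=0$ is a nonzero multiple of the Jacobi polynomial $P_N^{(1,1+2\delta)}(1-2z)$, which has simple zeros $z_j\in(0,1)$. For small $L$ we thus have simple zeros $0<x_1<\dots<x_N<L$ of $\Psi$, with
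\be\label{init}
x_j=Lz_j+O(L^3),\qquad v_j:=\frac{dx_j}{dL}=z_j+O(L^2).
\ee
Add $x_0=0$ and $x_{N+1}=L$, with $v_0=0$ and $v_{N+1}=1$. Sums over $k$ will include these two points. Evaluate (\ref{pde}) at $x_j$, as in Stieltjes' electrostatics, and then differentiate in $L$:
\begin{align}
2\delta\,\frac{v_j}{a(x_j)}&=\sum_{k\ne j}\cot\frac{x_j-x_k}2,\label{flow}\\
2\delta\,\frac d{dL}\frac{v_j}{a(x_j)}&=\sum_{k\ne j}\frac{v_k-v_j}{2\sin^2((x_j-x_k)/2)},\qquad 1\le j\le N.\label{lin}
\end{align}
The linear system (\ref{lin}) has nonnegative off-diagonal coefficients and nonnegative forcing, so it preserves $v_j\ge0$. A random system with this structure is central to \cite{ey}; ours is deterministic.

The zeros remain simple and inside $(0,L)$ for all $L<2\pi$. Indeed, being monotone, they have limits at a first exceptional value of $L$. These limits avoid the endpoints, because $\Psi(0,L)$ and $\Psi(L,L)$ do not vanish. For the leftmost member of a colliding cluster the right side of (\ref{flow}) would tend to $-\infty$, contradicting $v_j\ge0$.

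Finally, (\ref{pde}) at $x=0$ yields
\be\label{W}
U:=\delta W'(\alpha)=\sum_{k\ge1}\cot\frac{x_k}2,\qquad
\delta W''(\alpha)=\sum_{k\ge1}\frac{v_k}{\sin^2(x_k/2)}\ge\frac1{\sin^2\alpha}.
\ee
Our task is thereby reduced to a lower bound on the velocities $v_k$.

\subsection{Estimates inside the gap}

Use the centered coordinate $\varphi=x+\alpha\in(-\alpha,\alpha)$, and put
\[
\sigma=-a=\frac{\cos\varphi-\cos\alpha}{\sin\alpha}>0 .
\]
Since $v_j\ge0$, the function $\partial_L\log\Psi$ is nondecreasing in $x$ across the gap. By (\ref{pde}), $\Phi=\sigma\Psi$ then satisfies $\Phi''+n^2\Phi/4\le U\Phi/\sigma$. Take $f=\sigma^j$ with real $j\ge1$. Expanding $\int(f'-f\Phi'/\Phi)^2\ge0$ and integrating by parts gives
\be\label{barta}
U\int_{-\alpha}^\alpha\frac{f^2}\sigma\,d\varphi\ \ge\ \int_{-\alpha}^\alpha\Big(\frac{n^2}4f^2-f'^2\Big)d\varphi .
\ee

We also need a lower bound on the slope of
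\[
h(\varphi,\alpha)=\log\Psi+\delta\log\sin\frac{\varphi+\alpha}2 .
\]
Let $K=\cot\frac{\varphi+\alpha}2$. Then $\sigma K=1+\sigma'$ and $(1-\sigma')K=\sigma+2\cot\alpha$, while $\partial_L=-\frac12(\partial_\alpha+\partial_\varphi)$. Eq.~(\ref{pde}) becomes
\be\label{h}
\delta h_\alpha+\sigma(h''+h'^2+\Omega^2)+(2-\delta)\sigma'h'=\frac{\delta(1+\delta)}2K+\text{a function of }\alpha,
\ee
where $4\Omega^2=n^2-(2-\delta)^2$.

First we show that $h'(0)\ge0$. Consider $R(\varphi)=h(\varphi)-h(-\varphi)$ on $[0,\alpha)$. It vanishes at $0$ and tends to $+\infty$ at $\alpha$. Subtracting from (\ref{h}) its mirror image, we find at a negative minimum of $R$ that
\be\label{Rdot}
R_\alpha\le(1+\delta)\,\sigma'/\sigma\le-\tan(\varphi/2).
\ee
So if $\min R=-\varepsilon<0$ for some $\alpha$, then $\min R\le-\varepsilon$ for all larger $\alpha$. On the other hand,
\[
R\ge\sum_{j=1}^N\log\frac{1+t_j}{1-t_j},\qquad t_j=\tan\frac{x_j-L/2}2\,\tan\frac\varphi2 .
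\]
For $\alpha$ near $\pi$, (\ref{init}) gives $|t_j|\le q\cot(\alpha/2)\tan(\varphi/2)$ with a fixed $q<1$. Hence $R\ge-C\cot(\alpha/2)\tan(\varphi/2)\ge-C$ for some constant $C$. A minimizer must then satisfy $\tan(\varphi/2)\ge(\varepsilon/C)\tan(\alpha/2)$. The last function is not integrable at $\alpha=\pi$, so (\ref{Rdot}) forces $\min R\to-\infty$. This contradiction proves $R\ge0$, and so $h'(0)\ge0$.

Next put $M=N-2\delta$ and $S=\sin(\alpha/2)$, and define $\mu(\alpha)>0$ by
\be\label{mu}
4S^2\mu^2+5\mu=M^2/4 .
\ee
We claim that
\be\label{slope}
h'(\varphi)\ge-\mu\sin\varphi,\qquad -\alpha<\varphi\le0 .
\ee
Let ${\cal N}[g]=\delta g_\alpha+[\sigma(g'+g^2+\Omega^2)+(2-\delta)\sigma'g]'$. By (\ref{h}), ${\cal N}[h']<0$. For $g=-\mu\sin\varphi$ the quotient ${\cal N}[g]/\sigma'$ equals
\begin{multline*}
\delta(\mu_\alpha\sin\alpha+2\mu\cos\varphi)+\Omega^2-5\mu\cos\varphi+\mu^2\sin^2\varphi\\
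-(\cos\varphi-\cos\alpha)(\mu+2\mu^2\cos\varphi).
\end{multline*}
By (\ref{mu}), $S\mu$ increases with $S$ and is at most $M/4$. In particular $\mu_\alpha\sin\alpha\ge-(1-S^2)\mu$. Using $1-2S^2\le\cos\varphi\le1$, we bound the quotient below by
\[
\Omega^2-\frac{M^2}4-(2+3\delta)S^2\mu\ \ge\ \Omega^2-\frac{(n-2-2\delta)(n+\delta)}4\ \ge\ 0 .
\]
Thus ${\cal N}[g]\ge0$ for $\varphi<0$, and $h'-g$ is a supersolution of a linear parabolic equation in the time $-\alpha$. It is nonnegative at $\varphi=0$ and tends to $+\infty$ as $\varphi\to-\alpha$. It is also nonnegative for $\alpha$ near $\pi$, because $h''\le-N/4$ and there $\mu\le N/4$. The maximum principle proves (\ref{slope}).

Now fix a small angle $\eta$, independent of $\alpha$, by $M\sin(\eta/2)=3m/2$. Put
\[
u=\frac{\sin(\eta/2)}S,\qquad y=\frac{\sin\eta}{\sin\alpha},\qquad Y=2\sigma(\eta)\,h'(-\eta).
\]
We consider those $\alpha$ for which $u\le4/7$. They form an interval ending at $\pi$, on which $y\ge u$. By (\ref{slope}), $Y\ge(1-u^2)\nu$ with $\nu=4S^2\mu u$. By (\ref{mu}), $\nu^2+5u\nu=9m^2/4$. Since $m\ge1$ and $1+5u+5u^2\le\frac94(1+u)^2$ in our range, $\nu\ge m/(1+u)$. Hence $Y\ge m(1-u)$, which implies
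\be\label{Y}
Y+(1+\delta)y\ge|1-2\delta|,\qquad Y+(1-\delta)(1+u)\ge1-u .
\ee
For $\delta\le1$ this is immediate. For $\delta>1$ the two surpluses are at least $u+(\delta-1)(2-3u)$ and $(\delta-1)(3-5u)$.

\subsection{How fast do the zeros move?}

We compare the velocities with a function that has a single pole, placed in the gap at $\varphi=-\eta$. Set
\[
e(x)=\cot\frac{x+\alpha+\eta}2,\qquad A=e(0)=\frac{1-y}{\sigma(\eta)},\qquad B=-e(L)=\frac{1+y}{\sigma(\eta)},
\]
and $\phi=(A-e)/(A+B)$. The function $\phi$ increases from $0$ to $1$ on $[0,L]$. The addition formula gives
\be\label{pair}
\frac{\phi(x)-\phi(\tilde x)}{2\sin^2((x-\tilde x)/2)}=\phi'(x)\Big[\cot\frac{x-\tilde x}2+e(\tilde x)\Big].
\ee
Furthermore $\phi/a=(1+e^2)/(2(e+B))$, $e_L=(1+e^2)/4$ and $B_L=(1+B^2)/4$. Direct differentiation yields
\be\label{burg}
(\phi/a)_L+(\phi^2/a)'=\phi'\Big(e-\frac{A+B}4\Big).
\ee
From the definition of $Y$ we also have
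\[
\Sigma:=\sum_{k=0}^{N+1}e(x_k)=\frac{\delta(1+y)-2y-Y}{\sigma(\eta)} .
\]

Let $d_j=v_j-\phi(x_j)$, so that $d_0=d_{N+1}=0$. Insert this in (\ref{lin}) and use (\ref{pair}), (\ref{flow}) and (\ref{burg}):
\begin{multline}\label{d}
2\delta\frac d{dL}\frac{d_j}{a(x_j)}=\sum_{k\ne j}\frac{d_k-d_j}{2\sin^2((x_j-x_k)/2)}
-2\delta\Big[\frac{\phi'}a+\Big(\frac\phi a\Big)'\Big](x_j)\,d_j\\
+\phi'(x_j)\Big[(1-2\delta)e(x_j)-\Sigma+\frac\delta{\sigma(\eta)}\Big].
\end{multline}
We have $|\sigma(\eta)e(x_j)+y|\le1$. The last bracket, multiplied by $\sigma(\eta)$, is therefore at least $Y+(1+\delta)y-|1-2\delta|$, which is nonnegative by (\ref{Y}). So (\ref{d}) preserves nonnegativity. For small $L$, (\ref{init}) gives
\[
d_j=\frac L2\,z_j(1-z_j)\tan\frac\eta2+O(L^2)>0 .
\]
Consequently $v_j\ge\phi(x_j)$ as long as $u\le4/7$. Substituting in (\ref{W}) and using (\ref{pair}) with $x=0$, we arrive at
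\be\label{finite}
\delta W''\ge\frac{1+A^2}{A+B}\Big[U+\frac{Y+(1-\delta)(1+y)}{\sigma(\eta)}\Big].
\ee

\subsection{Bulk regime}

Let $n\to\infty$ with $c=n\alpha/2=\pi s/2$ in a compact subset of $(0,\infty)$. Then $\sigma(\alpha t)\sim\alpha(1-t^2)/2$, and (\ref{barta}) becomes
\be\label{U}
2\alpha U\ge\frac{4j}{4j+1}\,c^2-\frac{2j^2}{2j-1}+o(1).
\ee
The main term is $\frac45c^2-2$ for $j=1$. It is at least $c^2-c-1$ for $j=c/2\ge1$.

By (\ref{W}) the spacing densities at finite $n$ are log-concave. Their weak limit has unbounded support by (\ref{tail}), so it is not a point mass. It therefore has a log-concave density, and the densities converge locally uniformly away from the boundary of its support, \cite{cs}. By (\ref{U}) their logarithmic derivatives are at most $(\beta+o(1))/s$, so the support extends down to $0$. Hence lower bounds on second derivatives pass to $V_\beta$ on all of $(0,\infty)$. In particular (\ref{W}) gives (\ref{small}).

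For $c\ge\sqrt8\,m$, both $u$ and $y$ tend to $u_0=3m/(2c)<0.531$. From (\ref{Y}), (\ref{finite}) and (\ref{U}),
\[
2\delta s^2V_\beta''\ge\frac{1-u_0}{1+u_0}\Big[\max\Big\{\frac45c^2-2,\ c^2-c-1\Big\}+\frac4{1+u_0}\Big].
\]
Since $4/(1+u_0)>13/5$, this proves (\ref{A}).

It remains to check that $2\delta s^2V_\beta''\ge t^2/4$, where $t=c/m$. For $t^2\le8$ this is a consequence of (\ref{small}). For $8\le t^2\le9$ the left side is at least $\frac3{10}(\frac45t^2+\frac35)$. For $t\ge3$ it is at least $\frac13\cdot\frac45t^2$. Both bounds suffice, and (A) is established.

\section{The three generic universality classes}

\subsection{Reduction to one pair of equations}

In this section $c=\pi s/2$ for $\beta=1,2$ and $c=\pi s$ for $\beta=4$. Primes denote $c$-derivatives. Let $D_\pm(c)$ be the Fredholm determinants of the even and odd parts of the kernel $\sin(x-y)/(\pi(x-y))$ on $(-c,c)$. We use the following classical facts, \cite{mehta,jmms,tw}:
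\[
E_1=D_+,\qquad E_2=D_+D_-,\qquad E_4=\tfrac12(D_++D_-),
\]
and the functions $H=-(\log D_+D_-)'$ and $\rho=-(\log (D_+/D_-))'$ satisfy
\be\label{jm}
H'=\rho^2,\qquad ((cH)')^2=((c\rho)')^2+4c^2\rho^2 .
\ee
We also use the formula of Forrester and Witte, \cite{fw,for}:
\be\label{fw}
\begin{gathered}
p_2(s)=\frac{\pi^2s^2}3\exp\int_0^{2\pi s}\frac{v(t)}t\,dt,\qquad v(t)\sim-\frac{t^2}{15}\quad(t\to0),\\
(tv_{tt})^2+(v-tv_t)(v-tv_t+4-4v_t^2)-16v_t^2=0 .
\end{gathered}
\ee

Put $F_\pm=-\frac\pi2D_\pm'=\frac\pi4(H\pm\rho)D_\pm$ and $\lambda_\pm=-F_\pm'/F_\pm$. Near the origin $F_+\sim1$ and $F_-\sim c^2/3$. Since $p_\beta=d^2E_\beta/ds^2$,
\be\label{three}
p_1\propto\lambda_+F_+,\qquad p_2\propto F_+F_-,\qquad p_4\propto\lambda_+F_++\lambda_-F_- .
\ee
In particular $F_\pm$ and $\lambda_+$ are positive for $c>0$.

Differentiating (\ref{jm}) gives $(c\rho)''=2\rho(cH)'-4c\rho$, and then $c^2(\rho'^2-\rho\rho''+\rho^4)=H^2-\rho^2$. Consequently
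\[
(\lambda_+-\lambda_-)^2-(\lambda_++\lambda_-)'=\frac{2(\rho'^2-\rho\rho''+\rho^4)}{H^2-\rho^2}=\frac2{c^2}.
\]
The function $r=c(\lambda_+-\lambda_-)$ therefore obeys
\be\label{r}
r^2=2-c^2(\log p_2)''=4+v-tv_t,\qquad t=4c .
\ee
We have $r(0)=2$ and $r'(0)=0$, and $r\ge2$ by (\ref{small}). With $z=-2v_t(4c)$, Eq.~(\ref{fw}) turns into
\be\label{rz}
r^2=z^2+4-\frac{r'^2}4,\qquad cz'=rr',\qquad c(\lambda_++\lambda_-)=2cz-r^2+2 .
\ee
All three spacing laws are now expressed through $r$ and $z$.

\subsection{Global bounds}

Write $z=c(1+y)$, so that $y(0)=1/15$. From (\ref{rz}),
\begin{gather}
r''=4ry,\qquad c^2y'=rr'-z,\qquad r^2r'^2-z^2=(r'^2-1)\Big(r^2-\frac14\Big)+\frac{15}4,\label{y1}\\
c^2y''+3cy'=G:=(4r^2-1)y-1+r'^2.\label{y2}
\end{gather}
Also $(c(\log p_2)')'=-2c(1+y)$. In view of (\ref{tail}), \emph{if $y$ has a finite or infinite limit at infinity, that limit is $0$}. We use this three times.

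First, $y>0$. At a critical point of $y$, (\ref{y1}) gives $r'^2<1$. If also $y\le0$ there, (\ref{y2}) gives $y''<0$. So after reaching $0$ the function $y$ would decrease forever, which is excluded. It follows that $r'$ is positive and increasing.

Second, $r'<1$. Otherwise (\ref{y1}) would make $y$ increase from some point on.

Third, $y'\le0$. On a maximal interval where $y'>0$, the function $G$ is increasing and $c^3y'$ starts from $0$. Since $(c^3y')'=cG$, we must have $G>0$ there. The interval would then be unbounded, which is again excluded.

Thus $y$ decreases to $0$, and $r^2\ge z^2+15/4\ge c^2+15/4$. Moreover
\be\label{ybound}
y\le\bar y:=\frac1{4c^2+14}.
\ee
Indeed $y(0)<\bar y(0)$ and $c^2\bar y''+3c\bar y'\le0$. At a positive maximum of $y-\bar y$, (\ref{y2}) would give $G\le0$, whereas $G>(4c^2+14)\bar y-1=0$.

Put $q=r-cr'$. We have $z^2\le c^2+1/2$ by (\ref{ybound}), and $8cy\le r'\le z/r\le z/2$ by (\ref{y1}) and the monotonicity of $y$. Inserting these in (\ref{rz}), we obtain
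\be\label{enc}
c^2+\frac{15}4\le r^2\le c^2+\frac92,\qquad r^2\ge4+\frac{15}{16}c^2,\qquad rq\ge\frac{15}4,
\ee
together with
\be\label{lam}
\begin{gathered}
2c\lambda_\pm\mp r=c^2-2+\frac{r'^2}4-c^2y^2\in\Big[c^2-2,\ c^2-\frac74\Big],\\
2c^2\lambda_\pm'=r^2-2\mp q,\qquad c^3\lambda_\pm''=2-(r\mp1)q\pm2c^2ry .
\end{gathered}
\ee

\subsection{Unitary and orthogonal cases}

For $\beta=2$, (\ref{r}) and (\ref{enc}) give slightly more than was claimed:
\be
\frac{d^2V_2}{ds^2}\ge\frac{\pi^2}4+\frac7{4s^2}.
\ee

For $\beta=1$ we must show that
\be\label{goe}
-(\log p_1)''=\lambda_+'-(\log\lambda_+)''\ge\frac12 .
\ee
By (\ref{small}) we may assume $c^2\ge2$. The function $q+r'^2/4$ starts at $2$ and has derivative $r''(r'/2-c)\le0$. Hence
\[
2c^2\lambda_+'=z^2+2-q-r'^2/4\ge c^2,
\]
that is, $\lambda_+'\ge1/2$. For $c^2\ge2$, (\ref{enc}) and (\ref{lam}) give $(r-1)q>2$ and $\lambda_+\le c$. Therefore
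\[
\lambda_+\lambda_+''\le2ry\le\frac{2\sqrt{c^2+9/2}}{4c^2+14}<\frac14\le\lambda_+'^2 .
\]
So $(\log\lambda_+)''\le0$, and (\ref{goe}) follows.

\subsection{Symplectic case}

We must show that $-(\log p_4)''\ge1/2$, and by (\ref{small}) we may assume $c^2\ge8$. Write
\[
\lambda=\lambda_-,\qquad g=\frac{\lambda_+F_+}{F_-},\qquad d=-\frac{g'}g=\frac rc-\frac{\lambda_+'}{\lambda_+},\qquad T=\lambda\Big(\lambda'-\frac12\Big)-\lambda''.
\]
Then $p_4\propto F_-(\lambda+g)$. By (\ref{goe}), $d'\ge\frac12-\lambda'$, so $g''\le g(d^2+\lambda'-\frac12)$. It follows that
\be\label{gse}
(\lambda+g)^2\Big[-(\log p_4)''-\frac12\Big]\ge(\lambda+g)T+\lambda'^2-2dg\lambda'-d^2g\lambda .
\ee

For $c^2\ge8$, with $\vartheta=q+7/4$, the bounds (\ref{enc}) and (\ref{lam}) give
\[
\frac c2\le\lambda_+\le0.612\,c,\qquad\lambda\ge\frac{2c}5-\frac2c>0,\qquad
\lambda'\ge\frac12+\frac\vartheta{2c^2},\qquad-\lambda''\ge\frac\vartheta{c^3}.
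\]
Hence $T\ge\vartheta/(5c)$. Since $\frac12\le\lambda_+'\le1$ and $1\le r/c\le1+9/(4c^2)$, we also get $0\le d\le1$. It is therefore enough to prove
\[
\Delta:=(\lambda+g)T+\lambda'^2-2g\lambda'-g\lambda\ge0 .
\]

We have $F_+/F_-=3c^{-2}\exp[-\int_0^c(r(t)-2)\,dt/t]$. Replacing $r$ by its lower bound $R=(4+15c^2/16)^{1/2}$ gives
\[
\frac{F_+}{F_-}\le\frac{w(c)}{c^2},\qquad w=\frac3{16}(R+2)^2e^{2-R}.
\]
The function $w$ decreases, with $w(\sqrt8)<1.36$, $w(3)<1.25$ and $w(4)<0.72$. By (\ref{enc}) and (\ref{lam}), $4\lambda_+\lambda\le c^2-9/2$. Thus
\[
g\le\frac{0.612\,w}c<\frac12,\qquad g\lambda\le w\Big(\frac14-\frac9{8c^2}\Big).
\]
Because $g<1/2$, we may replace $\lambda'$ in $\Delta$ by any lower bound that is at least $1/2$.

For $c\ge4$ we use $\lambda'\ge1/2$ and $T\ge0$:
\[
\Delta\ge\frac14-0.72\Big(\frac14+\frac{0.612}c-\frac9{8c^2}\Big)\ge\frac14-0.72\cdot0.334>0 .
\]
For $8\le c^2\le16$, (\ref{enc}) gives $\vartheta\ge5/2$, and so
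\[
\Delta\ge\frac9{20}+\frac1{4c^2}+\frac{25}{16c^4}-w\,\Pi(1/c),\qquad
\Pi(x)=\frac14+0.612x-1.431x^2+1.53x^3 .
\]
The cubic is increasing, as its derivative has negative discriminant, and $\Pi(1/\sqrt8)<0.356$. For $8\le c^2\le9$ we obtain $\Delta\ge0.497-1.36\cdot0.356>0$. For $9\le c^2\le16$ we obtain $\Delta\ge0.45-1.25\cdot0.356>0$.

We have thus shown that $\kappa_\beta\ge\beta\pi^2/8$ in all three cases. The opposite inequality was noted after (\ref{tail}), so (B) is established.

\section{Parametric relaxation of exact spacings}

\subsection{The diffusion and its optimal rate}

We keep the diffusion coefficient $1/2$ of Ref.~\cite{garb} and consider
\be\label{sde}
dX_t=b_\beta(X_t)\,dt+dW_t,\qquad b_\beta=-\tfrac12V_\beta',
\ee
where $W_t$ is a Wiener process. Precisely, this is the Markov process of the Dirichlet form $\frac12\int f'^2p_\beta\,ds$, which exists for every log-concave density, \cite{asz}. Its invariant density is exactly $p_\beta$. By (\ref{small}), $p_\beta=O(s^\beta)$ near $0$, so the origin is not reached when $\beta\ge1$. For $\beta<1$ the boundary is reflecting.

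The function $b_\beta(s)+\kappa_\beta s/2$ is nonincreasing. For $\beta\ge1$, two solutions driven by the same noise therefore satisfy
\be
|X_t-\tilde X_t|\le e^{-\kappa_\beta t/2}\,|X_0-\tilde X_0| .
\ee

Let $\varrho_t$ be the density of $X_t$. Denote by $\gamma_\beta$ the largest $\gamma$ such that, for every initial density and all $t\ge0$,
\be\label{ent}
\int\varrho_t\log\frac{\varrho_t}{p_\beta}\,ds\le e^{-\gamma t}\int\varrho_0\log\frac{\varrho_0}{p_\beta}\,ds .
\ee
We recall three standard facts, \cite{bgl,bl}. First, (\ref{ent}) is equivalent to the logarithmic Sobolev inequality
\be\label{lsi}
\int f^2\log f^2\;p_\beta\,ds\le\frac2\gamma\int f'^2p_\beta\,ds\qquad\text{whenever }\int f^2p_\beta\,ds=1 .
\ee
Second, $V_\beta''\ge\gamma$ implies (\ref{lsi}), by the Bakry--\'Emery criterion. Third, by Herbst's argument, (\ref{lsi}) implies $\int_{1+t}^\infty p_\beta\,ds\le e^{-\gamma t^2/2}$.

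Together with (\ref{tail}), these give $\kappa_\beta\le\gamma_\beta\le\beta\pi^2/8$. Statements (A) and (B) now yield our main conclusion:
\be\label{main}
\gamma_1=\frac{\pi^2}8,\qquad\gamma_2=\frac{\pi^2}4,\qquad\gamma_4=\frac{\pi^2}2,
\ee
and, for every $\beta>0$,
\be\label{main2}
\frac{\beta\pi^2}{32\max(1,4/\beta-3)^2}\le\gamma_\beta\le\frac{\beta\pi^2}8 .
\ee

Densities of finite relative entropy are dense among all probability densities, and the evolution is an $L^1$ contraction. By Pinsker's inequality every initial density, the Poisson one included, converges to $p_\beta$ in $L^1$. This is the exactness property of Ref.~\cite{garb}, now with the true spacing law as the limit. Mixing and ergodicity follow from it.

\subsection{Link with a Calogero-type operator}

Conjugation by $p_\beta^{1/2}$ turns minus the generator of (\ref{sde}) into
\be
{\cal H}_\beta=-\frac12\frac{d^2}{ds^2}+\frac12(b_\beta^2+b_\beta'),
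\ee
understood through its quadratic form. For the surmise, this construction gives the two-particle Calogero operator, \cite{garb}. Here the ground state is $p_\beta^{1/2}$, with energy $0$. Linearizing (\ref{lsi}) around $f=1$ shows that the rest of the spectrum lies in $[\gamma_\beta/2,\infty)$. In the generic cases the spectral gap is therefore at least $\beta\pi^2/16$.

\section{Discussion}

The harmonic attraction in the radial Ornstein--Uhlenbeck model has a counterpart in the exact theory for every $\beta>0$, but its strength is different. For the unit-mean surmise, the argument of Section 5.1 gives the optimal rate $2a_\beta$. This equals $\pi/2$, $8/\pi$ and $128/(9\pi)$ for $\beta=1,2,4$. The exact rates (\ref{main}) are obtained by multiplying these by $\pi/4$, $\pi^3/32$ and $9\pi^3/256$. The surmise thus overestimates the rate in the orthogonal and unitary classes, and underestimates it in the symplectic class.

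For other exponents we have not determined the best constant. We conjecture that $\kappa_\beta=\gamma_\beta=\beta\pi^2/8$ for all $\beta>0$. What is proved is (\ref{main2}), which leaves a factor $4$ for $\beta\ge1$ and a larger one for $\beta<1$, and the asymptotically sharp bound (\ref{A}).

Our case $\beta=3$ concerns real levels with cubic repulsion. The planar Ginibre spacing law, which Ref.~\cite{garb} associates with the same surmise, is not covered. Finally, (\ref{sde}) describes one spacing and makes no statement about correlations between different spacings.

\end{document}
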